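\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\fN}{{\mathfrak N}_{L_0}}

\begin{document}
\title{The wave spectrum of an arbitrary compact manifold and a
converse to Sunada's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_0$ be the minimal Laplacian of a compact Riemannian manifold
$\Omega$ with boundary. We compute Belishev's wave spectrum of $L_0$
with no assumption on $\Omega$: it is the leaf space of the coarsest
equidistant partition of $\Omega$. In general it differs from the
conjectured answer, the orbit space of the isometry group.

If the leaves are finite, a second manifold has a minimal Laplacian
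unitarily equivalent to $L_0$ exactly when it is related to $\Omega$
by Sunada's construction. We show that topology alone can force the
leaves to be finite, so that this classification holds for
{\it every} smooth metric. In all dimensions, this is the case for
manifolds that admit a hyperbolic structure with cusps or with
geodesic boundary, and for the connected sum of any manifold with a
torus. Among orientable irreducible 3-manifolds with incompressible
boundary, the only ones that admit infinite leaves are Seifert
manifolds and interval bundles. On a torus with one hole and on
non-arithmetic hyperbolic two-bridge link exteriors, every metric is
determined by $L_0$ among all compact manifolds.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Let $L_0=-\Delta|_{H^2_0(\Omega)}$ be the minimal Laplacian of a
compact Riemannian manifold $\Omega$ with boundary $\Gamma$.
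M.I.Belishev \cite{B10} asked how much of $\Omega$ can be read off from
the unitary equivalence class of $L_0$. The response operator, the
Weyl function and the boundary spectral data each determine this
class. His question is harder than the corresponding inverse problems,
since a unitary copy of $L_0$ does not come with the points of
$\Gamma$.

In \cite{B10} a metric space $\Omega_{L_0}$, the {\it wave spectrum},
is attached to $L_0$ and shown to be isometric to $\Omega$ for the
so-called simple manifolds. Two conjectures are made there: that a
compact manifold without symmetries is simple, and that in general
$\Omega_{L_0}$ is the orbit space of the isometry group.

Simplicity is a condition on the metric, and the metric is the
unknown. Our aim is an answer that assumes nothing about it.

\subsection{Content}
\begin{itemize}
\item Every $\Omega$ has a coarsest partition into pairwise
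equidistant closed sets ({\it leaves}) for which $\Gamma$ is a union
of leaves. The wave spectrum is the space of these leaves
(Theorem \ref{T1}). Both conjectures are false (sec 3.2).

\item Suppose that the leaves are finite. Then $L_0$ is unitarily
equivalent to the minimal Laplacian of another manifold $\Omega'$ if
and only if $\Omega,\Omega'$ form a Sunada pair (Theorem \ref{T2}).
Nothing is assumed about $\Omega'$. In particular, $L_0$ determines
the universal Riemannian covering of $\Omega$, and determines $\Omega$
itself up to finitely many possibilities.

\item The central Theorem \ref{T3} gives topological conditions under
which the leaves are finite for {\it all} metrics. For these manifolds
Belishev's question is thus answered completely. For orientable
irreducible 3-manifolds with incompressible boundary we find the exact
condition (Theorem \ref{T4}).

\item On some manifolds, every metric is determined by $L_0$ up to
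isometry (Theorem \ref{T5}).
\end{itemize}

\subsection{Comments}
The closest earlier result is Theorem 1 of \cite{B10}; in our terms it
concerns leaves that are single points. Later versions of the wave
spectrum are studied in \cite{B13,BS}; we use the original definition.
The sufficiency part of Theorem \ref{T2} is the transplantation
argument of Sunada \cite{Su} and B\'erard \cite{Be}. Pesce \cite{Pe}
proved a converse to Sunada's theorem for generic invariant metrics,
with the group action given in advance. Here the common covering and
the group are produced from the operator.

We use the structure theory of submetries due to Lytchak, Kapovitch
and Lange \cite{Ly,KL,La}. The dimension estimate in Lemma \ref{width}
is Gromov's \cite{Gr}. Related restrictions on smooth Riemannian
foliations of aspherical manifolds are found in \cite{FGLT}. The use
of Smith theory in sec 3.1 follows Borel and Conner--Raymond
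\cite{CR}.

We do not classify unitarily equivalent minimal Laplacians when the
leaves are infinite, and Theorem \ref{T2} fails in that case
(sec 3.2). Nor do we treat anisotropic elasticity and electrodynamics,
which are also raised in \cite{B10}.

\section{Wave spectrum}

\subsection{Definitions}
\begin{convention}
$\Omega$ and $\Omega'$ are compact connected $C^\infty$ Riemannian
manifolds with nonempty boundaries $\Gamma,\Gamma'$, and
$n=\dim\Omega\ge2$.
\end{convention}
We write $d_A$ for the distance to a set $A$, put
$\Omega^t[A]=\{d_A<t\}$, and denote the interior of $\Omega$ by
$\Omega^\circ$. Bounded functions are identified with multiplication
operators in ${\cal H}=L_2(\Omega)$.

Recall the construction of \cite{B10}. Let $L$ be the Friedrichs
extension of $L_0$, that is, the Dirichlet Laplacian, and let
$$v^h(t)=\int_0^tL^{-1/2}\sin\big[(t-s)L^{1/2}\big]h(s)\,ds.$$
For a closed subspace ${\cal A}$ and $t>0$, let $E^t{\cal A}$ be the
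closure of the set of all $v^h(t)$ with $h\in L_2((0,t);{\cal A})$,
and let $E^0{\cal A}={\cal A}$. This {\it space extension} acts on
projections as well. Let ${\cal U}^t$ be the closure of the set of all
$h(t)-v^{h''}(t)$, where $h$ is smooth, takes values in
${\rm Ker}\,L_0^*$ and vanishes near $0$.

The algebra $\fN$ is the smallest von Neumann algebra that contains
the projections $P_{{\cal U}^t}$ and whose set of projections is
invariant under all $E^t$. The {\it eikonals} are the operators
$\int_0^\infty t\,d(E^tP)$, where $P\in\fN$ is a projection, together
with their strong limits. The wave spectrum $\Omega_{L_0}$ is the set
of maximal eikonals, with the distance $\|\tau-\tau'\|$. Its boundary
$\partial\Omega_{L_0}$ consists of those $\tau$ that dominate
$\tau^\partial=\int_0^\infty t\,dP_{{\cal U}^t}$.

\subsection{Space extension on a manifold}
Finite propagation speed and Tataru's unique continuation theorem
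\cite{Ta} give the known relation
\begin{equation}\label{reach}
{\cal U}^t=L_2(\Omega^t[\Gamma]),\qquad t>0
\end{equation}
(see \cite{B07} and \cite[sec 3.3]{B10}). We need its analogue for an
arbitrary Borel set $A$. Denote by $A^*$ the support of the measure
$1_A\,d{\rm vol}$. If $A$ is open, then $A^*=\overline A$.

\begin{lemma}\label{ext}
If ${\rm vol}\,A>0$, then $E^tL_2(A)=L_2(\Omega^t[A^*])$ for $t>0$.
\end{lemma}
{\bf Proof}\,\,\,The inclusion $\subset$ follows from finite
propagation speed, since the set $\{d_{A^*}=t\}$ has zero volume.

Let $y\perp E^tL_2(A)$. Then the wave $w(s)=L^{-1/2}\sin(sL^{1/2})y$
vanishes a.e.\ on $A$ for $|s|<t$. Convolve $w$ in time with a
mollifier supported in $(-\varepsilon,\varepsilon)$. The result
$w_\varepsilon$ is a smooth solution of the wave equation, and it
vanishes on $A^*\times I$, where $I=\{|s|<t-\varepsilon\}$.

Let $x_0\in\Omega^\circ$ be a density point of $A$. Then
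$w_\varepsilon$ vanishes to infinite order on $\{x_0\}\times I$,
because a nonzero leading Taylor term would keep
$w_\varepsilon(\cdot,s)$ different from zero in an open cone at $x_0$.
By Lebeau's theorem \cite{Le}, a solution of a wave equation with
smooth time-independent coefficients that vanishes to infinite order
on $\{x_0\}\times I$ vanishes in a neighbourhood of this segment.
Tataru's theorem then gives $w_\varepsilon(x,s)=0$ for
$d(x,x_0)+|s|<t-\varepsilon$. Letting $\varepsilon\to0$, we see that
$y=w_s(0)$ vanishes in the ball $B(x_0,t)$. The density points are
dense in $A^*$, so $y=0$ in $\Omega^t[A^*]$. $\square$

\subsection{Equidistant partitions}
A partition of $\Omega$ into closed sets, called leaves, is
{\it equidistant} if $d_\Gamma$ and the functions $d_F$, $F$ a leaf,
are constant on every leaf. Leaves may be disconnected. A union of
leaves is called {\it saturated}. For example, the orbits of the
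isometry group ${\rm Isom}\,\Omega$ form an equidistant partition.

The distance between leaves makes the set $X$ of leaves a compact
metric space. The projection $\pi:\Omega\to X$ is a {\it submetry}:
$\pi(B(x,r))=B(\pi x,r)$ for all $x,r$. Hence
$d_{\pi^{-1}K}=d_K\circ\pi$ for $K\subset X$. Put
$\partial X=\pi(\Gamma)$ and $X^\circ=X\setminus\partial X$.

\begin{lemma}\label{convex}
An equidistant partition remains equidistant for some metric in which
$\Gamma$ is convex.
\end{lemma}
{\bf Proof}\,\,\,Multiply the metric by $e^{2\phi(d_\Gamma)}$, where
$\phi$ is smooth, is supported near $0$, and has $-\phi'(0)$ large.
This makes $\Gamma$ convex. Let $x,x'$ lie on one leaf and let
$\gamma$ be a unit speed curve from $x$ in the old metric. As $\pi$ is
a submetry of a compact space, $\pi\gamma$ has a 1-Lipschitz lift
$\gamma'$ from $x'$ \cite[sec 2.4]{KL}. Since
$d_\Gamma\circ\gamma'=d_\Gamma\circ\gamma$, the new length of
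$\gamma'$ does not exceed that of $\gamma$. The two curves end on the
same leaf. Exchanging $x$ and $x'$, we get the claim. $\square$
\smallskip

The following facts are taken from the theory of submetries.

\begin{proposition}\label{sub}
Let $\pi:\Omega\to X$ be the projection of an equidistant partition,
and let $k=\dim X$.
\begin{enumerate}
\item There is an open dense set $X_{\rm reg}\subset X^\circ$ that is
a $k$-dimensional Riemannian manifold with a Lipschitz metric. Over
it, $\pi$ is a $C^1$ Riemannian submersion, and
$\pi^{-1}(X_{\rm reg})$ has full volume.
\item All leaves are finite if and only if $k=n$. In this case
$\Omega^\circ\to X^\circ$ is a covering of Riemannian orbifolds. The
orbifold structure of $X^\circ$ is determined by its distance.
\item Let $\Gamma$ be convex and let $q:\wO\to\Omega$ be a connected
Riemannian covering. Then the connected components of the fibres of
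$\pi q$ are the fibres of a submetry $P:\wO\to Y$ onto a
$k$-dimensional Alexandrov space.
\end{enumerate}
\end{proposition}
Item 1 is \cite[Theorem 1.2]{KL}, applied to $\Omega^\circ$. For its
last assertion, the preimages of the finitely many lower strata are
locally closed sets of positive reach \cite[sec 1.2]{KL}. They have
empty interior, and hence zero volume. A submetry of Alexandrov spaces
has discrete fibres exactly when the dimensions agree, and it always
factors into a submetry with connected fibres followed by one with
discrete fibres \cite{Ly}. Compact manifolds with convex boundary and
their coverings are Alexandrov spaces. Together with Lemma
\ref{convex}, this gives item 3 and the first assertion of item 2. The
rest of item 2 is in \cite{La}.

\subsection{Computing the wave spectrum}
\begin{theorem}\label{T1}
Every $\Omega$ has a coarsest equidistant partition. Let
$\pi:\Omega\to X$ be its projection. Then
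$$\fN=\{f\circ\pi\,|\,f\ \mbox{is a bounded Borel function on}\ X\},$$
and $p\mapsto d_p\circ\pi$ is an isometry of $X$ onto $\Omega_{L_0}$
that takes $\partial X$ onto $\partial\Omega_{L_0}$.
\end{theorem}
{\bf Proof}\,\,\,We proceed in three steps.

{\bf I. The partition.}\, By (\ref{reach}) and Lemma \ref{ext},
$\fN\subset L_\infty(\Omega)$ and $\tau^\partial=d_\Gamma$. The
eikonal of a nonzero projection $1_A\in\fN$ is $d_{A^*}$, and it
belongs to $\fN$.

Let ${\cal C}=\fN\cap C(\Omega)$. Call two points equivalent if no
function in ${\cal C}$ separates them, and let $F$ be the class of a
point $x$. If $\{f_j\}$ is dense in the unit ball of ${\cal C}$, then
$F$ is the zero set of $f=\sum2^{-j}|f_j-f_j(x)|^2\in{\cal C}$. The
indicators of the open sets $O_j=\{f<1/j\}$ belong to $\fN$, so
$d_{O_j}\in{\cal C}$. These functions converge uniformly to $d_F$.
Hence $d_F\in{\cal C}$. Since also $d_\Gamma\in{\cal C}$, the classes
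form an equidistant partition. Denote its projection by
$\pi:\Omega\to X$.

For the projection $\rho:\Omega\to Y$ of any equidistant partition,
let ${\mathfrak M}_\rho$ be the von Neumann algebra of all
$f\circ\rho$ with $f$ bounded and Borel. The functions $d_p$ generate
$C(X)$ by the Stone--Weierstrass theorem, so
${\mathfrak M}_\pi\subset\fN$.

{\bf II. The algebra.}\, We claim that $\fN\subset{\mathfrak M}_\rho$
for every $\rho$. By (\ref{reach}), ${\mathfrak M}_\rho$ contains all
$P_{{\cal U}^t}$. Let $A=\rho^{-1}(D)$ with $D$ Borel, and let
$k=\dim Y$. By Proposition \ref{sub} and the coarea formula,
$${\rm vol}\,(A\cap B(x,r))=\int_{D\cap Y_{\rm reg}}
{\rm vol}_{n-k}\big(\rho^{-1}(p)\cap B(x,r)\big)\,d{\rm vol}_k(p).$$
The integrand is positive exactly for $p\in B(\rho x,r)$. Thus whether
$x$ belongs to $A^*$ depends only on $\rho x$, and $A^*$ is saturated.
By Lemma \ref{ext}, ${\mathfrak M}_\rho$ is invariant under the space
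extension, which proves the claim.

In particular, $\fN={\mathfrak M}_\pi$. Next, let $F$ be a leaf of
$\pi$. By the claim, $\Omega^r[F]$ differs from a $\rho$-saturated
Borel set by a null set. Hence its closure $(\Omega^r[F])^*$ is
$\rho$-saturated. Intersecting over $r>0$, we see that $F$ is
$\rho$-saturated. So $\pi$ is the coarsest equidistant partition.

{\bf III. The eikonals.}\, The functions $d_K\circ\pi$, with
$K\subset X$ closed and nonempty, form a set that is compact in the
norm and therefore strongly closed. By step II, it contains the
eikonals of all projections. Conversely, $d_K\circ\pi$ is the uniform
limit, as $\varepsilon\to0$, of the eikonals of the open sets
$\{d_K\circ\pi<\varepsilon\}$. So these functions are exactly the
eikonals.

We have $d_K\le d_{K'}$ if and only if $K'\subset K$. Hence the
maximal eikonals correspond to the points $p\in X$, and
$d_p\circ\pi\ge d_\Gamma$ if and only if $p\in\partial X$. Finally,
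$\|d_p-d_{p'}\|_\infty=d(p,p')$. $\square$

\begin{convention}
From now on, the leaves of $\Omega$ are those of the coarsest
equidistant partition, and $\pi:\Omega\to X$ is its projection.
\end{convention}

\begin{corollary}\label{C1}
Let $U$ be unitary and $UL_0U^*=L_0'$. Then $X$ and $X'$ can be
identified isometrically in such a way that
\begin{equation}\label{inter}
U\,(f\circ\pi)\,U^*=f\circ\pi',\qquad f\in C(X).
\end{equation}
\end{corollary}
Indeed, conjugation by $U$ maps $\Omega_{L_0}$ isometrically onto
$\Omega_{L'_0}$. This gives (\ref{inter}) for the functions $d_p$, and
they generate $C(X)$.

\section{Manifolds with finite leaves}

\subsection{Sunada pairs}
We say that $\Omega,\Omega'$ form a {\it Sunada pair} if they are
isometric to $M/H$ and $M/H'$, where
\begin{itemize}
\item $M$ is a compact connected Riemannian manifold with boundary,
and $G$ is a finite group of its isometries;
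\item the subgroups $H,H'\subset G$ act freely on $M$;
\item the permutation representations of $G$ in
$V=\ell_2(H\backslash G)$ and $V'=\ell_2(H'\backslash G)$ are
equivalent.
\end{itemize}

\begin{theorem}\label{T2}
Let the leaves of $\Omega$ be finite and let $\Omega'$ be arbitrary.
The operators $L_0$ and $L_0'$ are unitarily equivalent if and only if
$\Omega,\Omega'$ form a Sunada pair.
\end{theorem}
{\bf Proof}\,\,\,{\bf I. Sufficiency.}\, Denote the two permutation
representations by $R,R'$. To a function $u$ on $M/H$ assign the
$V$-valued function $\Phi(x)=\{u(gx)\}_{Hg}$ on $M$. This identifies
$L_2(M/H)$ with the space of functions satisfying
$$\Phi(ax)=R(a)\Phi(x),\qquad a\in G,$$
where the norm is taken over a fundamental domain of $G$. The
Laplacian acts on $\Phi$ componentwise, and $u\in H^2_0$ if and only if
$\Phi\in H^2_0$. If a unitary $T:V\to V'$ intertwines $R$ and $R'$,
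then $\Phi\mapsto T\Phi$ intertwines the minimal Laplacians.

{\bf II. The common covering.}\, Let $UL_0U^*=L_0'$, and identify $X'$
with $X$ by Corollary \ref{C1}. The Friedrichs extensions are
unitarily equivalent, so $\dim\Omega'=n$ by Weyl's law. Since
$\dim X=n$, Proposition \ref{sub} shows that both $\Omega^\circ$ and
$\Omega'^\circ$ are finite coverings of the orbifold $X^\circ$.

Let $\wO$ be the universal covering of $\Omega$. Then $\wO^\circ$ is
the universal covering of the orbifold $X^\circ$. Its deck group $\Pi$
acts effectively by isometries, and
\begin{equation}\label{groups}
X^\circ=\wO^\circ/\Pi,\qquad\Omega^\circ=\wO^\circ/\Lambda,\qquad
\Omega'^\circ=\wO^\circ/\Lambda',
\end{equation}
where $\Lambda,\Lambda'$ have finite index in $\Pi$ and act freely.
Let $K$ be the intersection of all conjugates of $\Lambda$ and
$\Lambda'$. Put $M=\wO/K$, $G=\Pi/K$, $H=\Lambda/K$, $H'=\Lambda'/K$.
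Isometries and Riemannian coverings of the interiors extend smoothly
to the boundaries, as one sees in boundary normal coordinates. Thus
$\Omega=M/H$ and $\Omega'=M/H'$, with $H,H'$ acting freely. It remains
to compare $R$ and $R'$.

{\bf III. The intertwiner.}\, Represent both $L_2$-spaces as in step
I. By (\ref{inter}), $U$ commutes with multiplication by $G$-invariant
continuous functions. Hence
$$(U\Phi)(x)=T(x)\Phi(x),\qquad T(ax)=R'(a)T(x)R(a)^{-1},$$
where $T$ is a measurable field of unitary maps $V\to V'$. For every
smooth equivariant $\Phi$ with compact support in $M^\circ$ we have
\begin{equation}\label{H2}
T\Phi\in H^2,\qquad\Delta(T\Phi)=T\Delta\Phi.
\end{equation}

Near an interior point with trivial stabilizer, $\Phi$ can be
prescribed arbitrarily. Taking it constant there, we get $\Delta T=0$.
Then (\ref{H2}) reads $\langle\nabla T,\nabla\Phi\rangle=0$ for all
$\Phi$, so $T$ is locally constant.

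Consider an interior point whose stabilizer is generated by a
reflection $\sigma$. On the two sides of the mirror, $T$ takes
constant values $T_1,T_2$. Let $s$ be the signed distance to the
mirror, and let $R(\sigma)v^\pm=\pm v^\pm$. Near the point we may take
$\Phi=v^++s\,v^-$. Since $T\Phi\in H^2$, its values and normal
derivatives from the two sides agree. Hence $T_1v^\pm=T_2v^\pm$, that
is, $T_1=T_2$.

The remaining points of $M^\circ$ lie in finitely many submanifolds of
codimension at least two, which do not disconnect it. So $T$ is
constant, and it intertwines $R$ and $R'$. $\square$

\begin{corollary}\label{C2}
Let the leaves of $\Omega$ be finite. Up to isometry, only finitely
many $\Omega'$ have $L_0'$ unitarily equivalent to $L_0$, and each of
them has a finite Riemannian covering in common with $\Omega$. If
$\Lambda$ is normal in $\Pi$, then $\Omega'$ is isometric to $\Omega$,
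and $\Omega_{L_0}$ is isometric to $\Omega/{\rm Isom}\,\Omega$.
\end{corollary}
{\bf Proof}\,\,\,The group $\Pi$ in (\ref{groups}) depends only on
$\Omega$ and is finitely generated. So it has finitely many subgroups
$\Lambda'$ of the same index as $\Lambda$.

If $\Lambda$ is normal, then $H={\rm Ker}\,R={\rm Ker}\,R'\subset H'$.
As $|H|=|H'|$, we get $H=H'$. In this case the leaves are the orbits
of $\Pi/\Lambda\subset{\rm Isom}\,\Omega$. They also contain the
orbits of ${\rm Isom}\,\Omega$, since the partition is the coarsest
one. $\square$

\subsection{Topology that forces finite leaves}
A manifold is {\it aspherical} if its universal covering is
contractible. A subgroup $S\subset\Lambda$ is {\it commensurated} by
$\Lambda$ if $S\cap gSg^{-1}$ has finite index in $S$ and in
$gSg^{-1}$ for every $g\in\Lambda$.

\begin{theorem}\label{T3}
Let the smooth manifold $\Omega$ satisfy one of the following
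conditions.
\begin{enumerate}
\item[(a)] Some component $\Sigma$ of $\Gamma$ is aspherical,
$\pi_1\Sigma$ injects into $\pi_1\Omega$, and no infinite finitely
generated subgroup of $\pi_1\Sigma$ is commensurated by $\pi_1\Omega$.
\item[(b)] $\Omega=Q\,\#\,\Omega_0$, where $Q$ is a closed aspherical
manifold and $\Omega_0$ is any compact manifold with nonempty
boundary.
\end{enumerate}
Then, for every Riemannian metric on $\Omega$, the leaves are finite.
Consequently, the manifolds whose minimal Laplacian is unitarily
equivalent to $L_0$ are exactly the Sunada partners of $\Omega$.
\end{theorem}

Condition (a) holds if $\Omega$ admits a hyperbolic metric with
totally geodesic boundary, or is a finite volume hyperbolic manifold
with its cusps truncated. Indeed, in both cases $\wO$ has more than
one boundary component, each of them is contractible, and the
stabilizers of two different ones intersect trivially.

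We use Gromov's argument on macroscopic dimension \cite{Gr} in the
following form. Here $H^m_c$ is \v Cech cohomology with compact
supports and coefficients in ${\mathbb Z}_2$.

\begin{lemma}\label{width}
Let $Z$ be the universal covering of a closed aspherical Riemannian
$m$-manifold. Let $c:W\to Z$ and $f:W\to Y$ be proper maps of locally
compact separable metrizable spaces, with $f$ surjective. Suppose that
$c^*\ne0$ on $H^m_c(Z)$ and that the sets $c(f^{-1}(y))$ have
uniformly bounded diameters. Then $\dim Y\ge m$.
\end{lemma}
{\bf Proof}\,\,\,Suppose $\dim Y<m$. Since $f$ is proper, $Y$ has a
locally finite open cover $\{O_i\}$ of multiplicity at most $m$ such
that the sets $c(f^{-1}O_i)$ have uniformly bounded diameters. Let
$\nu:Y\to{\cal K}$ be the canonical map to its nerve, so that
$\dim{\cal K}<m$.

The space $Z$ is uniformly contractible: every $r$-ball contracts
inside a concentric ball whose radius depends only on $r$. Send the
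vertex $i$ to a point of $c(f^{-1}O_i)$ and extend over the skeleta.
We get a piecewise smooth map $s:{\cal K}\to Z$ under which the
simplices have images of uniformly bounded diameter. The map $s\nu f$
is at bounded distance from $c$. By uniform contractibility again, it
is properly homotopic to $c$. But it is not surjective, so it induces
zero on $H^m_c(Z)$, a contradiction. $\square$
\medskip

\noindent{\bf Proof of Theorem \ref{T3}}\,\,\,We have to show that
$k=\dim X$ equals $n$. Only the equidistance of the partition is used,
so by Lemma \ref{convex} we may assume that $\Gamma$ is convex.

{\bf I. The lifted partition.}\, In case (a), let $q:\wO\to\Omega$ be
the universal covering. In case (b), let $\Sigma$ be any component of
$\Gamma$, let $c_0:\Omega\to Q$ collapse the summand $\Omega_0$ to a
point, and let $q$ be the pull-back by $c_0$ of the universal covering
$\widetilde Q\to Q$. Denote the deck group of $q$ by $\Lambda$.

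Let $P:\wO\to Y$ be the submetry of Proposition \ref{sub}(3). The
group $\Lambda$ permutes its fibres, and any two fibres are at finite
Hausdorff distance. For small $t$, the hypersurfaces
$\Sigma_t=\{d_\Sigma=t\}$ fill a collar of $\Sigma$. The fibres of $P$
are connected and lie in level sets of $d_\Gamma\circ q$. Hence each
component of $q^{-1}\Sigma_t$ is a union of fibres.

Choose a leaf over $X_{\rm reg}$ that meets the collar, and let $F_0$
be one of its components there. It is a closed $C^1$ manifold of
dimension $n-k$ contained in some $\Sigma_t$. Let $F$ be a component
of $q^{-1}F_0$; it is a fibre of $P$. Its stabilizer
$S\subset\Lambda$ is the image of $\pi_1F_0$. So $S$ is finitely
generated, lies in the image of $\pi_1\Sigma$, and acts cocompactly on
$F$.

Let $g\in\Lambda$. The fibre $gF$ lies in a bounded neighbourhood of
$F$, and $\Lambda$ acts properly. Therefore $gS\subset SD$ for some
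finite set $D\subset\Lambda$. Thus finitely many right cosets of $S$
cover $gSg^{-1}$. The same holds for $g^{-1}$, so $S$ is commensurated
by $\Lambda$.

In case (a), $S$ is finite by assumption. In case (b), it is trivial,
since $c_0$ is constant on $\Sigma$. So $F$ is compact. Every point of
$\wO$ is within distance ${\rm diam}\,\Omega$ of some translate $gF$.
By equidistance, so is the whole fibre through that point. Hence
\begin{equation}\label{bounded}
{\rm diam}\,P^{-1}(y)\le{\rm diam}\,F+2\,{\rm diam}\,\Omega,
\qquad y\in Y,
\end{equation}
and $P$ is proper.

{\bf II. Case (a).}\, Let $Z_t$ be the lifts of $\Sigma_t$ in one lift
of the collar. Each $Z_t$ is a universal covering of $\Sigma_t$. The
closed sets $P(Z_t)$ are pairwise disjoint, and the $k$-dimensional
Hausdorff measure on $Y$ is $\sigma$-finite. So $P(Z_t)$ has measure
zero for some $t$. By Szpilrajn's theorem \cite[ch.\ VII]{HW},
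$\dim P(Z_t)\le k-1$.

The set $Z_t$ is closed in $\wO$, and $\pi_1\Sigma$ acts on it
cocompactly. Hence the fibres of $P|_{Z_t}$, which are uniformly
bounded by (\ref{bounded}), are uniformly bounded in the intrinsic
distance of $Z_t$ as well. Lemma \ref{width}, with $W=Z=Z_t$,
$c={\rm id}$ and $f=P|_{Z_t}$, gives $k-1\ge n-1$.

{\bf III. Case (b).}\, The components of $\partial\wO$ are compact and
are unions of fibres. Collapse each of them to a point to get a space
$W$. Collapse each of their images in $Y$ to a point to get a space
$Y_1$. The latter is the union of an open subset of $Y$ and a closed
discrete set, so $\dim Y_1\le k$.

The maps $P$ and $c_0$ induce proper maps $f:W\to Y_1$ and
$c:W\to\widetilde Q$. By (\ref{bounded}) and equivariance, the sets
$c(f^{-1}(y))$ are uniformly bounded. Since $n\ge2$, we have
$H^n_c(W)=H^n_c(\wO^\circ)={\mathbb Z}_2$. The map $c$ is a
homeomorphism over a nonempty open set, so $c^*\ne0$. Lemma
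\ref{width} gives $k\ge n$. $\square$

\subsection{Three-dimensional manifolds}
We call $\Gamma$ {\it incompressible} if its components are
$\pi_1$-injective and are not spheres.

\begin{theorem}\label{T4}
Let $\Omega$ be an orientable irreducible 3-manifold with
incompressible boundary. The leaves are finite for every metric on
$\Omega$ if and only if $\Omega$ is neither a Seifert manifold nor an
interval bundle over a closed surface.
\end{theorem}
{\bf Proof}\,\,\,A Seifert manifold has a metric for which the
projection onto the base orbifold is a Riemannian submersion, and then
the circle fibres are equidistant. An interval bundle has a locally
product metric, for which the level sets of $d_\Gamma$ are
equidistant. In both cases the coarsest partition has infinite leaves.

Conversely, let $k=\dim X<3$ for some metric. Since $d_\Gamma$ is not
constant, $k\ge1$. Use the universal covering and the notation of the
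preceding proof. The group $S$ is commensurated by
$\Lambda=\pi_1\Omega$. It is infinite, since otherwise step II would
give $k=3$.

Let $k=2$. Then $F_0$ is a circle and $S=\langle a\rangle$ is infinite
cyclic. Each $g\in\Lambda$ satisfies a relation $ga^ig^{-1}=a^j$ with
$ij\ne0$. In the group of a Haken manifold this implies $|i|=|j|$
\cite{JS}. As $\Lambda$ is finitely generated, a nonzero power of $a$
generates a normal subgroup. An orientable Haken manifold whose group
has an infinite cyclic normal subgroup is a Seifert manifold
\cite[ch.\ VI]{Ja}.

Let $k=1$. Then $Y$ is a connected 1-manifold, possibly with boundary.
Let $C$ be a component of $\partial\wO$, and let $C_t$ be the parallel
surfaces in its collar. Each $C_t$ is a connected union of fibres with
empty interior, so $P(C_t)$ is a point. The image of the collar is
therefore an open subset of $Y$ that is a half-open interval, and
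$P(C)$ is an endpoint of $Y$. Different components $C$ give different
endpoints, so there are at most two of them. Thus $\pi_1\Sigma$ has
index at most two in $\pi_1\Omega$. An irreducible manifold with such
an incompressible boundary component is an interval bundle
\cite[ch.\ 10]{He}. $\square$

\section{Applications}

\subsection{Unique determination for all metrics}
A finite volume hyperbolic manifold ${\mathbb H}^n/\Lambda$ has
{\it no hidden symmetries} if $\Lambda$ is normal in its commensurator
in ${\rm Isom}\,{\mathbb H}^n$. This holds for the complements of all
non-arithmetic hyperbolic two-bridge knots and links \cite{RW,MW}.

\begin{theorem}\label{T5}
Let $n\ge3$, and let $\Omega$ be diffeomorphic either to
\begin{enumerate}
\item[(i)] the torus $T^n$ with one open ball removed, or to
\item[(ii)] a noncompact finite volume hyperbolic manifold without
hidden symmetries, with its cusps truncated.
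\end{enumerate}
Equip $\Omega$ with any Riemannian metric. Then every $\Omega'$ whose
minimal Laplacian is unitarily equivalent to $L_0$ is isometric to
$\Omega$. Moreover, $\Omega_{L_0}$ is isometric to
$\Omega/{\rm Isom}\,\Omega$.
\end{theorem}
{\bf Proof}\,\,\,By Theorem \ref{T3} and Corollary \ref{C2}, it is
enough to show that $\Lambda=\pi_1\Omega$ is normal in $\Pi$. Let $K$
be the intersection of the conjugates of $\Lambda$ in $\Pi$, and let
$J$ be the centralizer of $K$ in $\Pi$. Both subgroups are normal, and
$K$ has finite index.

We use the following fact. Let $\sigma$ be a simplicial automorphism
of prime order $p$ of a contractible finite-dimensional complex, and
let $\sigma$ commute with a free simplicial action of ${\mathbb Z}^m$.
Then the fixed set of $\sigma$ has dimension at least $m$. Indeed, this
set is ${\mathbb Z}_p$-acyclic by Smith's theorem \cite{Br}, so its
quotient by ${\mathbb Z}^m$ has the ${\mathbb Z}_p$-cohomology of
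$T^m$. The fact applies to our smooth actions after equivariant
triangulation.

(i)\, Here $\wO$ is ${\mathbb R}^n$ with a lattice of balls removed.
The group $\Lambda={\mathbb Z}^n$ is contained in $J$ and permutes the
boundary spheres transitively. The stabilizer of a sphere in $J$ is
finite. Suppose it contains an element $\sigma$ of prime order. Cone
off all the spheres and apply the fact with $m=n$. We find that
$\sigma$ fixes a nonempty open subset of $\wO$ or of $\partial\wO$.
Such an isometry is the identity, a contradiction. So the stabilizer
is trivial, and $\Lambda=J$ is normal.

(ii)\, By Mostow--Prasad rigidity \cite{Pr}, every automorphism of $K$
is conjugation by a unique isometry of ${\mathbb H}^n$. This gives a
homomorphism of $\Pi$ into the commensurator of $\Lambda$. It is the
identity on $\Lambda$, and its kernel is $J$. Since $J\cap\Lambda$ is
trivial, $J$ is finite.

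Suppose $\sigma\in J$ has prime order, and let
$C\cong{\mathbb R}^{n-1}$ be a component of $\partial\wO$. The
components $C$ and $\sigma C$ have the same infinite stabilizer in
$K$, so $\sigma C=C$. This stabilizer contains ${\mathbb Z}^{n-1}$.
The fact, with $m=n-1$, shows that $\sigma$ fixes an open subset of
$C$, which is again impossible. Hence $\Pi$ embeds in the
commensurator, where $\Lambda$ is normal. $\square$

\subsection{Comments and remarks}
\noindent{\bf The two conjectures}\,\,\,Take a smooth embedded closed
curve $\gamma\subset{\mathbb R}^3$ that is not preserved by any
nontrivial Euclidean isometry, and let
$\Omega=\{d_\gamma\le\varepsilon\}$ with $\varepsilon$ small. An
isometry of $\Omega$ extends to ${\mathbb R}^3$ and preserves
$\gamma$, so it is trivial. On the other hand, the level sets of
$d_\Gamma=\varepsilon-d_\gamma$ are equidistant. By Theorem \ref{T1},
$\Omega_{L_0}$ is the segment $[0,\varepsilon]$. Hence $\Omega_{L_0}$
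is not the orbit space, and $\Omega$ is not simple, because the wave
spectrum of a simple manifold is the manifold itself. Theorem \ref{T5}
shows that the orbit space conjecture nevertheless holds for all
metrics on some manifolds.
\medskip

\noindent{\bf Infinite leaves}\,\,\,Let $N,N'$ be isospectral closed
manifolds, and let the unitary $U_1$ intertwine their Laplacians. Then
$U_1\otimes{\mathbb I}$ intertwines the minimal Laplacians of
$N\times[0,1]$ and $N'\times[0,1]$. The isospectral deformations of
Gordon and Wilson \cite{GW} therefore give infinitely many
non-isometric manifolds with unitarily equivalent minimal Laplacians.
So the hypothesis of Theorem \ref{T2} cannot be dropped, and a
classification without it would have to account for all isospectral
closed manifolds.
\medskip

\noindent{\bf Model}\,\,\,Disintegrating the volume along $\pi$
represents ${\cal H}$ as a direct integral over $X=\Omega_{L_0}$ of
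$L_2$-spaces on the leaves. By Theorem \ref{T1}, $\fN$ is the algebra
of diagonal operators. Being a differential operator, $L_0$ does not
increase supports in $X$. Thus the local wave model, which
\cite{B10} constructs for simple manifolds, exists for every compact
manifold once vector-valued functions are allowed.

\end{document}
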